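\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\I}{\mathcal{I}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MaxIMC}{\textsc{MaxIMC}}
\newcommand{\wsh}{w_{\mathrm{sh}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A PTAS for Maximum Interval Multicover with Arbitrary Costs,\\ on the Line and on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Maximum Interval Multicover, each point earns a reward that is a nondecreasing function of the number of selected intervals containing it. Alimi, M\"omke, Popa and Ruderer gave a polynomial-time approximation scheme (PTAS) for maximizing the total reward with a bounded number of intervals, and left open the extensions to interval costs and to circular arcs. We resolve both at once: there is a deterministic PTAS for circular arcs with arbitrary nonnegative costs, and it never exceeds the budget. In the same generality we give a PTAS for reaching a prescribed reward at minimum cost, which extends the scheme of Li, Tu, Zhang and Cao for unit-cost intervals. With costs, the maximization problem has no efficient PTAS unless $\mathrm{FPT}=\mathrm{W}[1]$, already on the line.

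The earlier schemes replace intervals by larger ones, which costs forbid. We instead dissect the instance along a dual potential that comes from a fixed point, and we cancel the resulting cost error along a few short cycles in a graph of constant size.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\I$ be a family of $n$ closed intervals on a line, or closed arcs on a circle, and let $P$ be a set of $m$ points. For $S\subseteq\I$, the \emph{coverage} $c_S(p)$ is the number of members of $S$ that contain $p$. Each point has a nondecreasing reward function $f_p:\{0,\dots,n\}\to\mathbb{Q}_{\ge0}$, given as a table, and each $I\in\I$ has a rational cost $\kappa(I)\ge0$, given in binary. Put
\[
f(S)=\sum_{p\in P}f_p(c_S(p)),\qquad \kappa(S)=\sum_{I\in S}\kappa(I).
\]
\emph{Maximum Interval Multicover (\MaxIMC) with costs} asks to maximize $f(S)$ subject to $\kappa(S)\le B$, for a given budget $B\ge0$. The basic example of a reward is a \emph{demand} $q_p$: the point is \emph{satisfied} and earns $1$ if $c_S(p)\ge q_p$, and it earns nothing otherwise. In the language of voting, unit costs describe committee elections on the voter-interval domain, and general costs describe participatory budgeting on that domain.

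For intervals with unit costs, Xu, Ran and Zhang~\cite{xrz} obtained the ratio $1/2$ for demands, and Alimi, M\"omke, Popa and Ruderer~\cite[Theorem~1]{ampr} obtained a PTAS for general rewards. Li, Tu, Zhang and Cao~\cite{ltzc} gave a PTAS for the minimization version, Partial Interval Multicover, again with unit costs. Both versions are NP-hard even for intervals of equal length~\cite{ampr,zhou}.

These two schemes start from the observation, also used by Nonner~\cite{nonner}, that a selected interval may be exchanged for an unselected one containing it. With costs this exchange is not available. Interval costs and circular arcs are both posed as open questions in~\cite{ampr}.

\subsection{Our results}

\begin{theorem}\label{thm:ptas}
For every fixed $\eps\in(0,1)$ there is a deterministic polynomial-time algorithm for \MaxIMC{} with arbitrary costs and general rewards, on the line or on the circle, that returns a set $S$ with $\kappa(S)\le B$ and $f(S)\ge(1-\eps)\OPT$.
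\end{theorem}

Theorem~1 of~\cite{ampr} is the case of unit costs on the line. The error can also be moved entirely from the reward to the cost.

\begin{theorem}\label{thm:min}
There is a deterministic PTAS for minimizing $\kappa(S)$ subject to $f(S)\ge Q$, where $Q$ is part of the input, with arbitrary costs and general rewards, on the line or on the circle.
\end{theorem}

We know of no earlier approximation scheme for either problem with nonuniform costs or with circular arcs. The degree of our running times is a large computable function of $\eps$, so for unit costs on the line the scheme of~\cite{ampr} is faster. In Theorem~\ref{thm:ptas}, some dependence of the degree on $\eps$ is necessary.

\begin{theorem}\label{thm:hard}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, \MaxIMC{} with costs has no efficient PTAS. This holds already on the line, when the objective is the number of satisfied points and the costs are positive integers written in unary.
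\end{theorem}

\subsection{Technical overview}

\paragraph*{Tracks.}
We cut the circle into a constant number of blocks and classify the arcs by the blocks of their endpoints. We guess how many arcs of each class an optimal solution uses and start from the cheapest such selection. The blocks become parallel \emph{tracks}, and each possible insertion or deletion of an arc becomes a \emph{link} between them. Theorem~\ref{thm:tracks} solves the resulting problem with small relative errors in the reward, in the cost above the starting selection, and in the numbers of insertions and deletions.

\paragraph*{A potential as a coordinate.}
We would like to round the endpoints of links to a grid, which requires surplus coverage near those endpoints. Surplus is cheap if distances are measured by dual prices, but the prices depend on the surplus that is requested. A fixed point resolves this circularity (Lemma~\ref{lem:potential}). It places all tracks on one real line so that every link that is long compared with its cost is forced or forbidden. This potential plays the role of the interleaving of endpoints in~\cite{ampr}. It occurs only in the analysis.

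\paragraph*{Crossing links.}
We dissect that line by a randomly shifted binary hierarchy. A cut may be crossed by links of logarithmically many cost scales. Their numbers per scale can be guessed only approximately, while their total number must be preserved exactly. An intermediate value argument finds a threshold at which the wrongly included links are as numerous as the wrongly omitted ones and dominate them (Lemma~\ref{lem:short}). A dynamic program then needs only polynomially many states.

\paragraph*{Restoring the budget.}
The errors in the class sizes form a small circulation in the graph of blocks and classes. Such a circulation may be expensive, and it may wind around the circle and lower every coverage. We show that both effects can be cancelled inside a small set of blocks, chosen in advance, whose reward we give up (Lemma~\ref{lem:cancel}).

\subsection{Related work}

Ran, Jin and Zhang~\cite{rjz} gave a $2$-approximation for Partial Interval Multicover. Chakaravarthy et al.~\cite{ckrs} gave a constant-factor approximation for a partial covering problem in which intervals have costs and capacities and may be bought repeatedly. With unit costs and concave rewards, the maximization problem on the line is solvable in polynomial time~\cite{ms,alsv}.

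We use several known techniques. Randomly shifted dissections are due to Arora~\cite{arora}. Completing a selection by the intervals that reach farthest to either side is used by H\"ohn, Mestre and Wiese~\cite{hmw} for unsplittable flow cover. The enumeration in Lemma~\ref{lem:pool} follows Chekuri and Khanna~\cite{ck}, and the flow formulation of interval covering goes back to Veinott and Wagner~\cite{vw}. Lemma~\ref{lem:cycles} uses the greedy spanner~\cite{addjs} and ball growing~\cite{awerbuch}.

Sections~\ref{sec:prelim}--\ref{sec:ptas} prove Theorem~\ref{thm:ptas}. Sections~\ref{sec:min} and~\ref{sec:hard} prove Theorems~\ref{thm:min} and~\ref{thm:hard}.

\section{Preliminaries and the track problem}\label{sec:prelim}

\paragraph*{Conventions.}
The line is a special case of the circle. Arcs run clockwise from their \emph{start} to their \emph{end}; a full circle is replaced by a proper arc containing all points. Points and endpoints are called \emph{sites}. By enlarging the arcs slightly and separating equal points, we make all sites distinct without changing any coverage. A reward function given on a range of integers is extended to $\Z$ by its first value to the left and its last value to the right.

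\begin{definition}[track instance]
A \emph{track instance} consists of disjoint finite linear orders of sites, called \emph{tracks}. Each site is either a point or an endpoint of exactly one \emph{link}. A link $I$ has a \emph{tail}, a \emph{head}, a rational cost $\gamma_I\ge0$ and a \emph{type}. Links of the same type have their tails on one track and their heads on one track, possibly the same one. If there are $n$ links, each point has a nondecreasing reward $g_p:\{-n,\dots,n\}\to\mathbb{Q}_{\ge0}$.
\end{definition}

For a set $X$ of links, $X_e$ is its subset of type $e$. Let $\sigma_X(p)$ be the number of tails minus the number of heads of $X$ that precede $p$ on its track. Let $(\partial X)_i$ be the number of tails minus the number of heads of $X$ on track $i$. The vector $\partial X$ is determined by the numbers $|X_e|$. Put $g(X)=\sum_pg_p(\sigma_X(p))$. We identify sets with their incidence vectors and extend $\sigma$, $\partial$ and sums such as $\gamma(X)$ linearly to fractional vectors.

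\begin{theorem}[track algorithm]\label{thm:tracks}
Fix $k\ge1$ and a rational $\delta\in(0,1)$. For a track instance with at most $k$ tracks and $k$ types, one can compute in polynomial time a list of link sets with the following property. For every link set $O$, the list contains a set $X$ with
\begin{gather*}
\partial X=\partial O,\qquad \bigl||X_e|-|O_e|\bigr|\le\delta|O_e|\quad\text{for every type }e,\\
\gamma(X)\le(1+\delta)\gamma(O),\qquad g(X)\ge(1-\delta)g(O).
\end{gather*}
If there is only one track, then even $g(X)\ge g(O)$.
\end{theorem}

The next lemma is used in Sections~\ref{sec:tracks} and~\ref{sec:min}.

\begin{lemma}[pools]\label{lem:pool}
Let $G$ be a set of at most $n$ elements with two linear orders and with weights $w$ in $\{2^0,\dots,2^L\}$. In time polynomial in $n$ and $2^L$ one can list subsets of $G$, called \emph{pools}, such that for every $X\subseteq G$ some pool $U$ has the following properties.
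\begin{enumerate}[(i)]
\item $w(U)\le4w(X)$.
\item If $X$ has $n_h$ elements of weight $2^h$, then $U$ contains the first $n_h$ elements of weight $2^h$ in each order.
\end{enumerate}
In particular, every initial segment of either order contains at least as many elements of $U$ as of $X$.
\end{lemma}

\begin{proof}
Enumerate an integer $W\in[0,n2^L]$ and nonnegative integers $j_0,\dots,j_L$ of sum at most $2(L+1)$; there are at most $2^{3(L+1)}$ such sequences. For each $h$ and each order, take the first $\lfloor j_hW/((L+1)2^h)\rfloor$ elements of weight $2^h$, or all of them if there are fewer. The union has weight at most $4W$. For nonempty $X$ use $W=w(X)$ and $j_h=\lceil(L+1)n_h2^h/W\rceil$, and for empty $X$ use $W=0$.
\end{proof}

\section{Approximate optimization on tracks}\label{sec:tracks}

We prove Theorem~\ref{thm:tracks}. In this section $n$ is the number of links and $m$ the number of points. The list will contain $\emptyset$, so fix a set $O\ne\emptyset$. To \emph{guess} a quantity means to try all its possible values.

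\paragraph*{Normalization.}
Guess the numbers $a_e=|O_e|$ and the largest cost $\gamma_{\max}$ in $O$. Delete the types with $a_e=0$ and the links of cost above $\gamma_{\max}$. If $\gamma_{\max}>0$, round all costs up to multiples of $\delta\gamma_{\max}/n$ and take this as the unit of cost. The rounding increases the cost of $O$ by a factor of at most $1+\delta$. Now put $\Gamma=\max\{\gamma(O),n\}=O(n^2)$ and guess this integer. Either $\Gamma=\gamma(O)$, or all remaining costs are zero. After replacing $\delta$ by $\delta/3$ at the outset, it therefore suffices to prove the theorem with the cost bound $\gamma(X)\le\gamma(O)+\delta\Gamma$.

For a type $e$, let $\eta_e$ be the least power of two that is at least $\Gamma/a_e$. For a link $I$ of this type, put $\eta_I=\eta_e$, and let its \emph{weight} $w_I=2^{h(I)}$ be the least power of two that is at least $\max\{\gamma_I,\eta_I\}$. The \emph{levels} $h(I)$ lie in $\{0,\dots,L\}$ with $2^L=O(n^2)$, and
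\[
w(O)\le2(k+1)\Gamma .
\]
Fix an even constant $r$ such that $\theta=2^{-r/2}$ is at most $\delta/(400(k+1))$. We measure the distance of $x\in[0,1]^n$ from $O$ by
\[
\varphi(x)=\sum_{I\notin O}w_Ix_I+\sum_{I\in O}\eta_I(1-x_I).
\]

\subsection{A potential with surplus coverage}

Given real \emph{positions} $Y(u)$ of the sites, the \emph{length} of a link is $\ell_I=Y(\text{head})-Y(\text{tail})$. It may be negative. For $x\in[0,1]^n$, let $\nu_p(t)$ be the sum of $x_I$ over all pairs $(I,u)$ such that $u$ is an endpoint of $I$ on the track of $p$ and $|Y(u)-Y(p)|\le tw_I$.

\begin{lemma}[potential]\label{lem:potential}
There are $x\in[0,1]^n$ with $\partial x=\partial O$ and distinct positions $Y$, increasing along every track and contained in an interval of polynomial length, such that:
\begin{enumerate}[(i)]
\item $x_I=1$ if $\ell_I>w_I$, and $x_I=0$ if $\ell_I<-\eta_I$;
\item $\sigma_x(p)\ge\sigma_O(p)+\nu_p(\theta^2)+\theta\nu_p(1)$ for every point $p$;
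\item $\varphi(x)\le192\,\theta w(O)$ and $w(x)\le2w(O)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider prices $y_p\in[0,6\cdot2^L]$ on the points. For an endpoint $u$ on the track of $p$, let $d_y(u,p)$ be $y_p/2$ plus the total price of the points strictly between $u$ and $p$. For every $u$ and $t\ge0$,
\begin{equation}\label{eq:ball}
\sum_{p:\ d_y(u,p)\le t}y_p\le4t,
\end{equation}
since the farthest such point on either side of $u$ shows that this side contributes at most $2t$. Let $\chi$ be the continuous function that is $1$ on $[0,2]$, linear on $[2,3]$ and $0$ afterwards. The requested surplus at $p$ is
\[
s_p(x,y)=\sum_{(I,u)}x_I\left(\chi\Bigl(\frac{d_y(u,p)}{\theta^2w_I}\Bigr)+\theta\,\chi\Bigl(\frac{d_y(u,p)}{w_I}\Bigr)\right),
\]
where $u$ ranges over the endpoints of $I$ on the track of $p$. It vanishes if $y_p=6\cdot2^L$. By~\eqref{eq:ball},
\begin{equation}\label{eq:price}
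\sum_py_ps_p(x,y)\le2(12\theta^2+12\theta)w(x)\le48\,\theta w(x).
\end{equation}

\emph{The fixed point.} The polytope $\mathcal{P}=\{x\in[0,1]^n:\partial x=\partial O,\ \sigma_x\ge\sigma_O\}$ contains $O$. To a pair $(x,y)$ with $x\in\mathcal{P}$, assign all pairs $(x',y')$ such that
\begin{align*}
&x'\in\mathcal{P}\text{ minimizes }\ \tfrac12\varphi(x')-\textstyle\sum_py_p\sigma_{x'}(p),\\
&y'\in[0,6\cdot2^L]^m\text{ maximizes }\ \textstyle\sum_py'_p\bigl(\sigma_O(p)+s_p(x,y)-\sigma_x(p)\bigr).
\end{align*}
This correspondence on a compact convex set has nonempty convex values and a closed graph. By Kakutani's theorem~\cite{kakutani} it has a fixed point $(x,y)$.

If $\sigma_x(p)-\sigma_O(p)<s_p(x,y)$, then $y_p$ is maximal, so $s_p(x,y)=0$, contradicting $x\in\mathcal{P}$. Hence $\sigma_x(p)-\sigma_O(p)\ge s_p(x,y)$ for all $p$, and $y_p=0$ when the inequality is strict. Comparing $x$ with $O$ in the minimization and using~\eqref{eq:price}, we get
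\[
\tfrac12\varphi(x)\le\sum_py_p\bigl(\sigma_x(p)-\sigma_O(p)\bigr)=\sum_py_ps_p(x,y)\le48\,\theta w(x).
\]
Since $w(x)\le w(O)+\varphi(x)$ and $96\theta\le1/2$, this gives~(iii).

\emph{The positions.} By linear programming duality there are $\bar y\ge y$ and reals $\zeta_i$ such that $x$ minimizes
\[
\tfrac12\varphi(x')-\sum_p\bar y_p\sigma_{x'}(p)-\sum_i\zeta_i(\partial x')_i
\]
over the whole cube $[0,1]^n$. For a site $u$ on track $i$, let $Y(u)$ be $-\zeta_i$ minus the $\bar y$-price of the points after $u$ on that track. If $u$ is a point, subtract $\bar y_u/2$ in addition. Then $Y$ is nondecreasing along tracks, and $|Y(u)-Y(p)|=d_{\bar y}(u,p)\ge d_y(u,p)$. The coefficient of $x'_I$ in the last display is $w_I/2-\ell_I$ or $-\eta_I/2-\ell_I$. Thus $x_I=1$ if $\ell_I>w_I/2$, and $x_I=0$ if $\ell_I<-\eta_I/2$.

Shorten every gap between consecutive values of $Y$ that exceeds $4\cdot2^L$ to exactly this length. No difference grows or changes sign, and every difference that is now below $4\cdot2^L$ in absolute value is unchanged. Then move each value by less than $\theta^2/8$ to make the positions distinct and increasing along tracks. As $w_I,\eta_I\ge1$, (i) follows. If now $|Y(u)-Y(p)|\le tw_I$ with $t\in\{\theta^2,1\}$, then $d_y(u,p)\le2tw_I$, and the corresponding value of $\chi$ is $1$. This proves~(ii).
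\end{proof}

\subsection{Rounding the endpoints}

Choose an integer $H_0>L+r$ with $H_0=O(\log(n+m+1))$ such that, after a translation, all positions lie in $[0,2^{H_0-1})$. Add to all of them the same uniformly random shift from $[0,2^{H_0-1})$. Almost surely no position, and no average of two positions, is a dyadic rational; we assume this throughout.

A \emph{cell of level $H$}, for $r-1\le H\le H_0$, is an open interval $(j2^H,(j+1)2^H)\subseteq(0,2^{H_0})$ with $j\in\Z$. The cells form a binary tree. A site lies in a cell if its position does. The midpoint of a cell $T$ is $z_T$.

The \emph{home} of a link $I$ is the smallest cell of level at least $h(I)+r$ that contains both endpoints. Suppose that this cell is $T$ and has level $H$.
\begin{itemize}
\item The link is \emph{local} if $H=h(I)+r$. Otherwise it is \emph{crossing}; then $z_T$ separates its endpoints and is a multiple of $2^{h(I)+r}$.
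\item A crossing link is \emph{forward} if $\ell_I>0$, and \emph{backward} otherwise.
\item A forward link is \emph{short} if both endpoints are within distance $2^{H-r}$ of $z_T$. We write $\wsh$ for the weight restricted to short links.
\item An endpoint of a forward link is \emph{far} if its distance from $z_T$ exceeds $w_I$. It is \emph{near} if it is not far and the link joins two different tracks.
\end{itemize}
The \emph{rounded position} $\widehat Y(u)$ of a near endpoint is $z_T$. Every other endpoint of $I$ is rounded to a multiple of $\theta^2w_I=2^{h(I)-r}$, upwards for a tail and downwards for a head. Points keep their positions. Let $\widehat\sigma$ be the analogue of $\sigma$ for the rounded positions. Tails move to the right and heads to the left, so $\widehat\sigma\le\sigma$.

\begin{lemma}[rounded solution]\label{lem:rounded}
For some shift there are a link set $S$ and a set of \emph{safe} points such that:
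\begin{enumerate}[(i)]
\item $\partial S=\partial O$, and $S$ contains every link with $\ell_I>w_I$ and no link with $\ell_I<-\eta_I$;
\item $\widehat\sigma_S(p)\ge\sigma_O(p)$ for every safe point $p$;
\item the safe points contribute at least $(1-\delta)g(O)$ to $g(O)$, and all points are safe if there is only one track;
\item $\varphi(S)+4\wsh(S)\le\delta\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x$ from Lemma~\ref{lem:potential}, and call $p$ safe if $\widehat\sigma_x(p)\ge\sigma_O(p)$. Let $\nu'_p$ be the part of the sum $\nu_p(1)$ that comes from near endpoints. These move by at most $w_I$ and all others by at most $\theta^2w_I$, so
\[
\sigma_x(p)-\widehat\sigma_x(p)\le\nu_p(\theta^2)+\nu'_p .
\]
By Lemma~\ref{lem:potential}(ii), $p$ is safe unless $\nu'_p>\theta\nu_p(1)$. With one track there are no near endpoints. In general, a near endpoint is within $w_I$ of a multiple of $2^rw_I$, which has probability $2\theta^2$. By Markov's inequality, $p$ is unsafe with probability at most $2\theta$.

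If $I$ is short with a home of level $H$, then $0<\ell_I\le2^{H-r+1}$ and a multiple of $2^{H-1}$ separates its endpoints. The latter event has probability at most $\ell_I/2^{H-1}$. Summing over the possible $H$, we find that $I$ is short with probability at most $8\theta^2$. Hence $\wsh(x)$ has expectation at most $16\theta^2w(O)$. By Markov's inequality again, for some shift the unsafe points contribute at most $6\theta g(O)$ and $\wsh(x)\le48\theta^2w(O)$. Fix this shift. Then (iii) holds, and
\[
\varphi(x)+4\wsh(x)\le200\,\theta w(O)\le\delta\Gamma .
\]

The fractional vectors satisfying (i) and (ii) form a nonempty network flow polytope. To see this, cut each track at its points and take one node per piece. A link is an edge from the piece of its rounded tail to the piece of its rounded head. A point $p$ is an edge from the piece on its right to the piece on its left, with lower bound $\sigma_O(p)$ if $p$ is safe and with no bound otherwise. The last piece of track $i$ has supply $(\partial O)_i$, and all other supplies are zero. For link values $x'$, flow conservation says exactly that the edge $p$ carries $\widehat\sigma_{x'}(p)$ and that $\partial x'=\partial O$. All bounds and supplies are integers, so the affine function $\varphi+4\wsh$ has an integral minimizer $S$.
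\end{proof}

We also need intermediate stages of the rounding. Define $\sigma^H$ like $\widehat\sigma$, except that the far endpoints of links of level below $H+r$ keep their true positions. Then
\begin{equation}\label{eq:stages}
\sigma\ge\sigma^{H_0}\ge\sigma^{H_0-1}\ge\dots\ge\widehat\sigma ,
\end{equation}
and $\sigma^{H_0}$ moves no far endpoint.

\subsection{Simple selections}

Concatenate the tracks in a fixed order. Sort the links in five ways, with fixed tie-breaking: by tail, by head, by type, by level and by cost. A link set is \emph{plain} if it is a Boolean combination of a bounded number of initial segments of these lists. To each plain set apply Lemma~\ref{lem:pool}, with the orders ``earliest tail first'' and ``latest head first''. A link set is \emph{simple} if it is a Boolean combination of a bounded number of plain sets and of these pools. Here \emph{bounded} refers to a constant that depends only on $k$ and $r$ and is large enough for the constructions below. There are polynomially many simple sets, and they can be listed without knowing $Y$.

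Since $Y$ increases along each track, comparing the position of the tail or head with a fixed real number defines a plain set. The links whose home is contained in a cell $T$ of level $H$ are those with both endpoints in $T$ and level at most $H-r$. They form a plain set $A_T$. Subtracting the corresponding sets of the two children shows that the links with home $T$ form a plain set as well.

\begin{lemma}[short links]\label{lem:short}
Let $G$ be the set of short links of one type with home $T$, and let $X=S\cap G$. There is a simple set $X'\subseteq G$ with $w(X')\le4w(X)$, $|X'|\ge|X|$ and $\sigma_{X'}\ge\sigma^{H_0}_X$. If the type joins two different tracks, then $|X'|=|X|$.
\end{lemma}

\begin{proof}
The set $G$ is plain. Let $U$ be the pool for $X$. If tails and heads lie on the same track, take $X'=U$. Indeed, $\sigma$ counts the earlier tails at a point left of $z_T$, and the later heads at a point right of $z_T$. So $\sigma_U\ge\sigma_X$ by Lemma~\ref{lem:pool}.

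Now suppose that the tracks differ. Let $F^-$ and $F^+$ be the sets of links in $G$ with a far tail and with a far head, respectively. Both are contained in $X$ by Lemma~\ref{lem:rounded}(i). Within each level, they are initial segments of the two pool orders, so both are contained in $U$. It suffices to find a simple $X'\subseteq U$ with $|X'|=|X|$ such that
\begin{equation}\label{eq:dom}
\begin{aligned}
&\text{before every point, $X'$ has at least as many tails as $F^-$;}\\
&\text{after every point, $X'$ has at least as many heads as $F^+$.}
\end{aligned}
\end{equation}
To see that this suffices, recall that $\sigma^{H_0}$ places all near endpoints at $z_T$. On the track of the tails, $\sigma^{H_0}_X(p)$ therefore counts the tails of $F^-$ before $p$ if $p$ is left of $z_T$, and equals $|X|$ otherwise. On the track of the heads it is $0$ left of $z_T$, and otherwise it is the number of heads of $F^+$ after $p$, minus $|X|$.

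For $I\in G$, let $\alpha_I<\beta_I$ be the distances of its two endpoints from $z_T$. These $2|G|$ numbers are distinct and positive. Put $C=F^-\cap F^+=\{I\in G:\alpha_I>w_I\}$, and for $s\ge0$ put
\[
E(s)=\{I\in U\setminus C:\alpha_I>s\},\qquad M(s)=\{I\in C:\beta_I\le s\}.
\]
The difference $|E(s)|-|M(s)|$ is nonnegative at $s=0$, is nonpositive for large $s$, and decreases in steps of one. Fix $s$ at which it is zero, write $E=E(s)$ and $M=M(s)$, and let
\[
X_1=\{I\in U:\ \alpha_I>s\ \text{ or }\ w_I\le s<\beta_I\},\qquad C'=(X_1\setminus E)\cup M .
\]
The set $X_1$ is simple, contains $E$ and is disjoint from $M$. Every link of $E$ has an earlier tail and a later head than every link of $M$. Hence $|X_1|=|C'|$, and $X_1$ has at least as many tails before, and heads after, each point as $C'$.

We claim that $C\subseteq C'\subseteq F^-\cup F^+$. A link of $C\setminus M$ has $\alpha_I>s$ or $w_I<\alpha_I\le s<\beta_I$, so it lies in $X_1\setminus E$. Conversely, a link of $X_1\setminus E$ either has $\alpha_I>s$, and then lies in $C$, or has $\beta_I>w_I$. This proves the claim. It follows that $C'$, $F^-\setminus C'$ and $F^+\setminus C'$ are pairwise disjoint subsets of $X$.

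Add to $X_1$ the $|F^-\setminus C'|$ remaining links of $U$ with the earliest tails. Then add the remaining links of $U$ with the latest heads until the size is $|X|$. This is possible because $|U|\ge|X|$, and the second step adds at least $|F^+\setminus C'|$ links. The result $X'$ is simple. Consider a point $p$ on the track of the tails. If all tails added in the first step precede $p$, then $X'$ has at least $|F^-\setminus C'|$ more tails before $p$ than $C'$. Otherwise $X'$ contains every link of $U$ whose tail precedes $p$. In both cases the first line of~\eqref{eq:dom} holds. The same argument applied to the second step gives the second line.
\end{proof}

Let $S_T$ be the set of links of $S$ with home $T$.

\begin{lemma}[replacement]\label{lem:replace}
For every cell $T$ there is a simple set $D_T$ of links with home $T$ such that $\sigma_{D_T}\ge\sigma^{H_0}_{S_T}$. The union $D$ of these sets satisfies $\partial D=\partial O$, $\gamma(D)\le\gamma(O)+\delta\Gamma$ and $\bigl||D_e|-a_e\bigr|\le\delta a_e$ for all $e$.
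\end{lemma}

\begin{proof}
Treat the links with home $T$ of each type $e$ as follows.
\begin{enumerate}[(a)]
\item The local links have a common weight $w$. Group them by the two dyadic intervals of length $\theta^2w$ that contain their tail and their head. In each group choose as many links as $S$ does, taking the cheapest ones.
\item Group the backward links with both endpoints within $\eta_e$ of $z_T$ in the same way, using the length $\theta^2\eta_e$, and choose as in~(a). All other backward links have $\ell_I<-\eta_I$ and are not in $S$; choose none of them.
\item A forward link that is not short has $\ell_I>w_I$ and is in $S$. Choose all these links.
\item Among the short links, choose the set given by Lemma~\ref{lem:short}.
\end{enumerate}
There is a bounded number of groups, each of them plain, so $D_T$ is simple. In (a) and (b), the true tail of any link precedes the rounded tail of every link in its group, and the true head follows every rounded head; for (b) we use that $\eta_e$ divides $w_I$. Together with Lemma~\ref{lem:short}, this gives $\sigma_{D_T}\ge\sigma^{H_0}_{S_T}$.

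Only (d) can increase the cost or change the size of a type, and it changes sizes only for types within one track. Thus $\partial D=\partial S=\partial O$. Moreover, $\gamma(D)-\gamma(S)$ and $\eta_e\bigl||D_e|-|S_e|\bigr|$ are at most $4\wsh(S)$, while $\gamma(S)-\gamma(O)$ and $\eta_e\bigl||S_e|-a_e\bigr|$ are at most $\varphi(S)$. Now use Lemma~\ref{lem:rounded}(iv) and $\eta_e\ge\Gamma/a_e$.
\end{proof}

\subsection{The dynamic program}

A cell cannot remember the choices made at all its ancestors. It will remember a lower bound on their effect that has a short description.

A \emph{box} consists of a possibly empty set of consecutive sites from each track. A \emph{profile} on a box assigns to each of its points $p$ on track $i$ the value $\sigma_E(p)+b_i$, where $E$ is a simple set and the $b_i$ are integers in $[-2n,2n]$. A \emph{task} $(H,R,A,\pi)$ consists of a level $H\in\{r-1,\dots,H_0\}$, a box $R$, a simple set $A$ of links with both endpoints in $R$, and a profile $\pi$ on $R$.

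The table has one entry for every task, every vector of type sizes and every integer cost up to $2\Gamma$. An entry is empty, or it stores a set $X\subseteq A$ with these sizes and this cost, together with a \emph{value}. At level $r-1$ we store only $X=\emptyset$, with value $\sum_{p\in R}g_p(\pi(p))$.

At a higher level, try all simple sets $J$ and all pairs of sets $X',X''$ stored for tasks $(H-1,R',A',\pi')$ and $(H-1,R'',A'',\pi'')$ such that:
\begin{itemize}
\item $R'$ and $R''$ partition $R$, and $R'$ precedes $R''$ on every track;
\item $J$, $A'$ and $A''$ are disjoint subsets of $A$;
\item $\pi'(p)\le\pi(p)+\sigma_J(p)$ for all points $p\in R'$;
\item $\pi''(p)\le\pi(p)+\sigma_J(p)+(\partial X')_i$ for all points $p\in R''$, where $i$ is the track of $p$.
\end{itemize}
Each combination offers the set $J\cup X'\cup X''$ with the sum of the two stored values, and each entry keeps a best offer. The table is filled in polynomial time. On $R'$ we have $\sigma_{X''}=0$, and on track $i$ of $R''$ we have $\sigma_{X'}=(\partial X')_i$. By induction and monotonicity, the value stored with $X$ is therefore at most
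\begin{equation}\label{eq:sound}
\sum_{p\in R}g_p\bigl(\pi(p)+\sigma_X(p)\bigr).
\end{equation}

We now exhibit good tasks. The sites in a cell $R$ form a box, which we also call $R$. Let $H$ be its level. A proper ancestor $T$ of $R$ is \emph{recent} if $z_T$ has distance less than $2^{H+2r}$ from $R$, and \emph{old} otherwise. The midpoints of the proper ancestors are distinct multiples of $2^H$, so at most $2^{2r+1}$ ancestors are recent. For $p\in R$ define
\[
\pi_R(p)=\sum_{T\text{ recent}}\sigma_{D_T}(p)+\sum_{T\text{ old}}\sigma^H_{S_T}(p)+\sum_{T:\ T\cap R=\emptyset}\sigma_{D_T}(p).
\]

\begin{lemma}[bounded memory]\label{lem:memory}
The function $\pi_R$ is a profile on $R$.
\end{lemma}

\begin{proof}
An endpoint placed outside $R$ contributes the same amount to all points of $R$ on any one track. In particular, the third sum is constant on each track.

Consider an endpoint $u$ of a link of level $h$ in $S_T$, where $T$ is old. If $h\ge H+r$, then $\sigma^H$ places $u$ at a multiple of $2^H$, which is outside $R$. Suppose that $h<H+r$ and $u$ is not far. Then $|\widehat Y(u)-z_T|\le2^{h+r-1}$: for a local link this bound is half the length of $T$, and otherwise the distance is at most $2^h$, by Lemma~\ref{lem:rounded}(i) if the link is backward. Since $T$ is old, $u$ is again placed outside $R$. So only far endpoints of level below $H+r$ can be placed in $R$, and they keep their true positions.

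Let $E_R$ be the set of all links of level below $H+r$ that have positive length, exactly one endpoint in $R$, and a home that is not a recent ancestor. This set is plain, because the sign of the length is determined by the side of $R$ on which the other endpoint lies. The home $T$ of $I\in E_R$ is an old ancestor, so the endpoint in $R$ has distance more than $2^{h(I)+r}$ from $z_T$. Hence $I$ is not local, this endpoint is far, and $I\in S$ by Lemma~\ref{lem:rounded}(i). Thus the endpoints that the second sum places in $R$ are exactly the endpoints of $E_R$ in $R$.

Consequently $\pi_R-\sigma_E$ is constant on each track of $R$, for the simple set $E=E_R\cup\bigcup_{T\text{ recent}}D_T$. Each link contributes at most $1$ in absolute value to each of $\pi_R$ and $\sigma_E$, so the constants lie in $[-2n,2n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tracks}]
For a cell $R$ of level $H$, consider the task $(H,R,A_R,\pi_R)$ and its entry for the type sizes and the cost of $D\cap A_R$. We show by induction on $H$ that this entry is nonempty and has value at least $\sum g_p(\sigma_O(p))$, summed over the safe points of $R$.

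At level $r-1$ we have $A_R=\emptyset$, and $\pi_R\ge\widehat\sigma_S$ by Lemma~\ref{lem:replace} and~\eqref{eq:stages}. Lemma~\ref{lem:rounded}(ii) gives the claim.

At a higher level, use $J=D_R$ and the entries of the two children of $R$. The cell $R$ is recent for its children, and an ancestor that is old for $R$ remains old for them. In passing from $R$ to a child, the term of a proper ancestor $T$ of $R$ either stays the same or is replaced by $\sigma^{H-1}_{S_T}$. By Lemma~\ref{lem:replace} and~\eqref{eq:stages}, it does not increase. The new terms are $\sigma_{D_R}$ and the terms of the cells inside the sibling. For the left child $R'$ the latter sum to $0$. For the right child they sum to $(\partial(D\cap A_{R'}))_i$ on track $i$, which depends only on the type sizes. So the combination is allowed, and the claim follows.

The algorithm lists, for all guesses, the sets stored for the task with level $H_0$, all sites, all links and the zero profile. This is the task of the root cell. The entry above has the type sizes and the cost of $D$. Lemma~\ref{lem:replace}, Lemma~\ref{lem:rounded}(iii) and~\eqref{eq:sound} show that its set has all the required properties.
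\end{proof}

\section{From tracks to an approximation scheme}\label{sec:ptas}

Theorem~\ref{thm:tracks} may change the sizes of the types slightly. To prove Theorem~\ref{thm:ptas}, we first show how to cancel the effects of such a change.

\subsection{Cancelling a small circulation}

Let $k$ be sufficiently large, and let $G$ be a directed multigraph with at most $k$ vertices and $2k^2$ edges; loops are allowed. Paths, distances and cycles ignore directions. A cycle with a chosen orientation is identified with its signed incidence vector. A \emph{circulation} is an integer vector on the edges, possibly with negative entries, that satisfies flow conservation. A cycle is \emph{small} if it has at most $k^{0.9}$ edges.

\begin{lemma}[small cycles]\label{lem:cycles}
Order the edges of $G$ arbitrarily. Let $G_t$ be the graph of the first $t$ edges, and let $\Lambda_t$ be the group generated by the small cycles of $G_t$. There is a set $Z_0$ of $O(\sqrt k\log^2k)$ vertices such that, for every $t$, all cycles of $G_t-Z_0$ belong to $\Lambda_t$.
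\end{lemma}

\begin{proof}
Put $\rho=\lfloor k^{0.9}/10\rfloor$.

\emph{A single index $t$.} Grow a ball in $G_t$ around any vertex until the next layer has at most $(2\ln k)/\rho$ times as many vertices as the ball. This happens at a radius below $\rho$, since $(1+(2\ln k)/\rho)^\rho>k$. Put the layer into a set $W_t$, delete the ball and the layer, and repeat. Then $|W_t|=O(k^{0.1}\log k)$. Every cycle of $G_t-W_t$ lies in one ball. It is an integer combination of fundamental cycles of a breadth-first tree of that ball, and these are small. So it belongs to $\Lambda_t$.

\emph{Few indices matter.} Scan the edges in order, and add an edge to a subgraph $F$ if this creates no small cycle in $F$. Each edge $e\notin F$ lies on a small cycle $C_e$, oriented along $e$, whose other edges are earlier edges of $F$.

The components of $F$ that contain a cycle have more than $k^{0.9}$ vertices each. In them, choose a maximal set of centers at pairwise distance greater than $2\rho$. The balls of radius $\rho$ around the centers are disjoint and have more than $\rho$ vertices, so there are at most $k/\rho$ centers. A simultaneous breadth-first search from the centers partitions these components into trees of depth at most $2\rho$. As $F$ has no cycle of length at most $8\rho+2$, it has no further edge within a tree and at most one edge between two trees. Hence $F$ becomes a forest after deleting a set of $b\le(k/\rho)^2=O(k^{0.2})$ edges.

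For a circulation $\mu$, the circulation $\mu-\sum_{e\notin F}\mu_eC_e$ is supported on $F$. Let $v(\mu)\in\Z^b$ be its restriction to the $b$ deleted edges. If $v(\mu)=0$, it is supported on a forest and vanishes. Since $v$ is additive, every circulation $\mu$ of $G_t$ satisfies
\begin{equation}\label{eq:lattice}
\mu\in\Lambda_t\iff v(\mu)\in v(\Lambda_t).
\end{equation}
For a cycle $C$, the entries of $v(C)$ have absolute value at most $k$. So if the lattice $v(\Lambda_t)$ has rank $j$, its covolume in its span lies between $1$ and $(k\sqrt b)^j$. A strict inclusion of lattices of equal rank at least halves the covolume. The increasing chain of the lattices $v(\Lambda_t)$ therefore has $O(k^{0.4}\log k)$ distinct members.

For each member take the last index $t^*$ at which it occurs, and let $Z_0$ be the union of the sets $W_{t^*}$. Let $C$ be a cycle of $G_t-Z_0$, and let $t^*\ge t$ be the chosen index with $v(\Lambda_{t^*})=v(\Lambda_t)$. Then $C\in\Lambda_{t^*}$, so $C\in\Lambda_t$ by~\eqref{eq:lattice}.
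\end{proof}

Now give each edge a \emph{capacity} $d_e\in\Z_{\ge0}$, a \emph{price} $\lambda_e\in\mathbb{R}$ and a \emph{winding} $\omega_e\in\{0,1\}$. Write $\lambda(\mu)=\sum_e\lambda_e\mu_e$ and $\omega(\mu)=\sum_e\omega_e\mu_e$.

\begin{lemma}[cancellation]\label{lem:cancel}
There are a computable constant $\delta_k>0$, depending only on $k$, and a set $Z$ of $O(k^{0.9}\log k)$ vertices with the following property. For every circulation $\mu$ of $G-Z$ with $|\mu_e|\le\delta_kd_e$ for all $e$, there is a circulation $\mu'$ of $G[Z]$ with
\[
|\mu'_e|\le d_e/2\quad\text{for all }e,\qquad\omega(\mu+\mu')=0,\qquad\lambda(\mu+\mu')\le0 .
\]
\end{lemma}

\begin{proof}
Delete the edges of capacity zero and order the others by nonincreasing capacity. Let $d(C)$ be the least capacity on a cycle $C$. By Lemma~\ref{lem:cycles}, every cycle $C$ of $G-Z_0$ is an integer combination of small cycles $C'$ with $d(C')\ge d(C)$. Fix one such representation for each $C$, using only edges up to the last edge of $C$.

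Scan the small cycles in the order of their last edges. Keep a cycle if its winding is not in the subgroup of $\Z$ generated by the windings of the cycles kept so far. Windings of cycles have absolute value at most $k$, so at most $1+\log_2k$ cycles are kept. For each small cycle $C$, fix an integer combination $N(C)$ of cycles kept no later than $C$ with $\omega(N(C))=\omega(C)$. Put $\bar C=C-N(C)$. Then $\omega(\bar C)=0$, and both $N(C)$ and $\bar C$ use only edges of capacity at least $d(C)$.

All these choices depend only on the edge-ordered multigraph and its windings, for which there are finitely many possibilities. So some computable $K=K(k)\ge1$ bounds the absolute values of the entries of all $N(C)$ and $\bar C$, and also bounds $2k^2$ times the sum of the absolute coefficients in each representation. Put $\delta_k=1/(8K^2)$.

Among the small cycles with $d(C)\ge8K$, let $C_*$ maximize $d(C)\,|\lambda(\bar C)|$, and let $\Delta$ be the maximum. Let $Z$ consist of $Z_0$ and of the vertices of the kept cycles and of $C_*$, if $C_*$ exists.

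If $\mu=0$, take $\mu'=0$. Otherwise, flow decomposition writes $\mu$ as a combination of at most $2k^2$ cycles of $G-Z$, in which a cycle $C$ has a positive integer coefficient at most $\delta_kd(C)$. Substituting the fixed representations gives
\[
\mu=\sum_{C\text{ small}}\beta_CC,\qquad\beta_C\in\Z,\qquad\sum_C\frac{|\beta_C|}{d(C)}\le K\delta_k=\frac1{8K}.
\]
In particular, $\beta_C\ne0$ implies $d(C)\ge8K$, so $C_*$ exists. Define
\[
\mu'=-\sum_C\beta_CN(C)\pm\Bigl\lfloor\frac{d(C_*)}{4K}\Bigr\rfloor\bar C_*,
\]
with the sign that makes the price of the last term nonpositive. That price is at most $-\Delta/(8K)$. The rest of $\mu+\mu'$ is $\sum_C\beta_C\bar C$, whose price is at most $\sum_C|\beta_C|\Delta/d(C)\le\Delta/(8K)$. Both parts have winding zero. Finally, only cycles with $d(C)\le d_e$ contribute to $\mu'_e$, so $|\mu'_e|\le d_e/8+d_e/4$.
\end{proof}

Every superset of $Z$ has the same property.

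\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Choose $k$ so large that the bound on $|Z|$ in Lemma~\ref{lem:cancel} is at most $\eps k/2-2$. Choose a positive rational $\delta\le\min\{\eps/2,\ \delta_k/2,\ 1/(4k^2)\}$. Let $O$ be optimal; we may assume $\OPT>0$.

\emph{Blocks and classes.} Fix a position $o$ that is not a site, and walk clockwise from $o$, collecting sites into a block. Whenever the next point would raise the reward of the current block under $O$ above $\OPT/k$, close the block, give that point a separate \emph{singleton} block, and open a new block. This happens fewer than $k$ times. So there are fewer than $k$ singleton blocks and at most $k$ \emph{ordinary} blocks. The ordinary blocks contain all endpoints, and each has reward at most $\OPT/k$.

The \emph{class} of an arc records the block of its start, the block of its end, and whether it contains $o$. Let $G$ have the ordinary blocks as vertices and the nonempty classes as edges. Put $\omega_e=1$ if the arcs of class $e$ contain $o$, and $\omega_e=0$ otherwise. For every $S\subseteq\I$, in the clockwise order from $o$,
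\begin{equation}\label{eq:cover}
c_S(p)=c_S(o)+|\{\text{starts of $S$ before }p\}|-|\{\text{ends of $S$ before }p\}| .
\end{equation}

Let $O_e$ be the part of $O$ in class $e$, let $a_e=|O_e|$, and let $A_e$ consist of the $a_e$ cheapest arcs of the class. Put $A=\bigcup_eA_e$ and $d_e=|O_e\setminus A_e|=|A_e\setminus O_e|$. Let $\lambda_e$ be the largest cost in $A_e$, or $0$ if $A_e$ is empty, and put $\gamma_I=|\kappa(I)-\lambda_e|$ for the arcs $I$ of the class. Every subset $S_e$ of the class satisfies
\begin{equation}\label{eq:cost}
\kappa(S_e)=\kappa(A_e)+\gamma(S_e\triangle A_e)+\lambda_e(|S_e|-a_e).
\end{equation}
In particular, the \emph{excess} $\xi_e=\gamma(O_e\triangle A_e)$ equals $\kappa(O_e)-\kappa(A_e)$. For an integer $j$ with $|j|\le d_e/2$, the $a_e+j$ cheapest arcs of the class cost at most
\begin{equation}\label{eq:half}
\kappa(A_e)+\xi_e/2+\lambda_ej .
\end{equation}
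Indeed, add to $A_e$ the $j$ arcs of $O_e\setminus A_e$ of least $\gamma$, or remove from it the $|j|$ arcs of $A_e\setminus O_e$ of least $\gamma$, and apply~\eqref{eq:cost}.

Let $Z$ be the set from Lemma~\ref{lem:cancel}, enlarged by both ends of a class of maximum excess. A class is \emph{closed} if both its ends lie in $Z$, and \emph{open} otherwise. The total excesses of the two kinds satisfy $\xi_{\mathrm{closed}}\ge\xi_{\mathrm{open}}/(2k^2)$.

\emph{The track instance.} Every block outside $Z$, including every singleton block, is a track. An open class with one end in $Z$ gets an additional track of its own, without points, on which its endpoints from $Z$ are placed in any order. Every arc $I$ of an open class $e$ yields a link of cost $\gamma_I$. If $I\notin A$, the link has type $e^+$, its tail is the start of $I$ and its head is the end. If $I\in A$, the link has type $e^-$ and the opposite direction. Put $g_p(s)=f_p(c_A(p)+s)$. There are at most $4k^2$ tracks and $4k^2$ types.

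Let $O'$ be the set of links of the arcs of $O\triangle A$ in open classes. It has $d_e$ links of each of the types $e^+$ and $e^-$. Hence $\partial O'=0$, and $\gamma(O')=\xi_{\mathrm{open}}$. The sets $O$ and $A$ have the same class sizes, so~\eqref{eq:cover} gives $c_O(p)=c_A(p)+\sigma_{O'}(p)$ for all points outside the blocks of $Z$. Therefore $g(O')\ge(1-\eps/2)\OPT$.

Let $X$ be the set that Theorem~\ref{thm:tracks} provides for $O'$. Put $\mu_e=|X_{e^+}|-|X_{e^-}|$ for open classes and $\mu_e=0$ for closed ones. Then $|\mu_e|\le2\delta d_e\le\delta_kd_e$. On the additional tracks, $\partial X=0$ says that $\mu$ vanishes on the edges with one end in $Z$. On the other tracks it is flow conservation. So $\mu$ is a circulation of $G-Z$; let $\mu'$ be given by Lemma~\ref{lem:cancel}.

\emph{The solution.} In the open classes, let $S$ be the symmetric difference of $A$ and the arcs of $X$. In a closed class $e$, let $S$ consist of the $a_e+\mu'_e$ cheapest arcs. By~\eqref{eq:cost} and~\eqref{eq:half},
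\begin{align*}
\kappa(S)&\le\kappa(A)+(1+\delta)\xi_{\mathrm{open}}+\xi_{\mathrm{closed}}/2+\lambda(\mu+\mu')\\
&\le\kappa(A)+\xi_{\mathrm{open}}+\xi_{\mathrm{closed}}=\kappa(O)\le B .
\end{align*}
The class sizes of $S$ and $A$ differ by $\mu+\mu'$, a circulation of winding zero. Hence $c_S(o)=c_A(o)$, and in every block the number of starts minus the number of ends is the same for $S$ and $A$. By~\eqref{eq:cover}, $c_S(p)=c_A(p)+\sigma_X(p)$ outside the blocks of $Z$. Thus $f(S)\ge g(X)\ge(1-\eps)\OPT$.

The algorithm enumerates the blocks, the numbers $a_e$ and the set $Z$, which together determine the track instance. It combines every set in the list of Theorem~\ref{thm:tracks} with every choice of sizes for the closed classes. It returns the best of these selections and $\emptyset$ that respects the budget. There are polynomially many candidates, and $S$ is one of them.
\end{proof}

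\section{Minimizing the cost}\label{sec:min}

On the line, Theorem~\ref{thm:min} follows directly from Theorem~\ref{thm:tracks} with one track and one type. On the circle we cut at a suitable position. We first buy enough surplus to absorb the change in the number of arcs through that position.

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Assume that the instance is feasible, and let $O$ be optimal. We may assume $\OPT>0$, since otherwise the arcs of cost zero form a solution. Let $\eps\le1/3$ be rational and $M=\lceil1/\eps\rceil$.

\emph{Surplus.} A \emph{ring} is a set of at most $M$ arcs outside $O$ that covers the circle. Call an integer $t\ge1$ \emph{good} if there are $t$ disjoint rings all of whose arcs cost at most $\eps\OPT/(Mt)$, and call $0$ good. Since $n+1$ is not good, there is a good $t\le n$ such that $t+1$ is not good. Call an arc \emph{light} if it costs at most $\tau=\eps\OPT/(M(t+1))$, and \emph{heavy} otherwise.

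Let $O^+$ be the union of $O$, of $t$ rings witnessing that $t$ is good, and of a maximal family of disjoint rings of light arcs. That family has at most $t$ members. Hence $\kappa(O^+)\le(1+2\eps)\OPT\le2\OPT$ and $c_{O^+}\ge c_O+t$. By maximality, the set $\mathcal{F}$ of light arcs outside $O^+$ contains no ring.

\emph{The cut.} There are positions $z_1,\dots,z_M$ in clockwise order, none of them a site, such that no arc of $\mathcal{F}$ contains the stretch between two cyclically consecutive ones. If $\mathcal{F}$ does not cover the circle, choose uncovered positions. Otherwise choose $z_1$ freely, let $J_i$ be the arc of $\mathcal{F}$ through $z_i$ that reaches farthest clockwise, and put $z_{i+1}$ immediately after its end. Consecutive arcs $J_i$ overlap, and $J_1,\dots,J_M$ do not cover the circle. So this walk does not return to $z_1$, and the positions are as required.

Let $G_i$ be the set of light arcs through $z_i$ that contain neither of the two adjacent stretches. All other light arcs through $z_i$ belong to $O^+$. The sets $G_i$ are disjoint, so for some $i$ the set $X_0=O^+\cap G_i$ costs at most $2\eps\OPT$. Put $o=z_i$.

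Let $\Omega$ be the power of two in $[\OPT,2\OPT)$. Round the costs in $G_i$ up to weights of the form $2^h\eps\Omega/n$ with integers $h\ge0$; then $2^h\le2n$. The weight of $X_0$ is at most $2\kappa(X_0)+\eps\Omega\le6\eps\OPT$. Apply Lemma~\ref{lem:pool} to $G_i$, ordered by decreasing clockwise and by decreasing counterclockwise reach from $o$. The pool $U$ for $X_0$ costs at most $24\eps\OPT$. Counting the two parts of each arc separately gives $c_U\ge c_{X_0}$. Thus $O^*=(O^+\setminus X_0)\cup U$ satisfies $\kappa(O^*)\le(1+26\eps)\OPT$ and $c_{O^*}\ge c_O+t$.

Let $F$ be the set of light arcs of $O^*$ through $o$. It is determined by the set of light arcs, the places of $z_{i-1},z_i,z_{i+1}$ among the sites, the number $\Omega$ and the pool. So we can guess $o$, $F$ and $t$ in polynomial time.

\emph{One track.} Cut the circle at $o$ to obtain a track. Arcs that avoid $o$ become links of type $1$, and heavy arcs through $o$ become links of type $2$. In both cases the tail is the start, the head is the end, and the cost is $\kappa(I)$. By~\eqref{eq:cover}, every link set $X$ satisfies $c_{F\cup X}(p)=c_F(p)+|X_2|+\sigma_X(p)$.

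Put $O'=O^*\setminus F$ and guess $a=|O'_2|$. Then $a\le2\OPT/\tau=2M(t+1)/\eps$. With the rewards $g_p(s)=f_p(c_F(p)+a-t+s)$ we have $g(O')\ge f(O)\ge Q$. Apply Theorem~\ref{thm:tracks} with $\delta=\eps/(3M)$, and let $X$ be the set for $O'$. Since $\delta a<t+1$, we have $|X_2|\ge a-t$. Hence
\[
f(F\cup X)\ge g(X)\ge g(O')\ge Q,\qquad\kappa(F\cup X)\le(1+\delta)(1+26\eps)\OPT .
\]
Return the cheapest feasible candidate, and rescale $\eps$.
\end{proof}

\section{No efficient PTAS}\label{sec:hard}

An \emph{efficient PTAS} runs in time $\phi(\eps)N^{O(1)}$ on inputs of length $N$, for a computable function $\phi$. We reduce from the problem of deciding whether a graph on the vertices $1,\dots,\nu$ has a clique of size $k$, which is $\mathrm{W}[1]$-hard with parameter $k$~\cite{df}.

\paragraph*{The construction.}
For $1\le i\le k$ and a vertex $u$, put $x(i,u)=(k-i)\nu+u$. The integers $\pm x(i,u)$ are called \emph{locations}. The sign and the index $i$ divide them into $2k$ groups, which we number $0,\dots,2k-1$. Put
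\[
T=2k\,4^k,\qquad v_j=T+2^j,\qquad V=\sum_{j=0}^{2k-1}v_j,\qquad\Lambda=3(V+1)k^2\nu^2+1 .
\]
At a location $\pm x(i,u)$ of group $j$, place $v_j$ points within distance $1/4$ of it. Add $\Lambda v_j-2k\,x(i,u)$ \emph{private} intervals of cost $1$ that contain exactly these points. The demand of each of these points is the number of its private intervals plus $ik$.

Whenever $i=i'$ and $u=u'$, or $i\ne i'$ and $uu'$ is an edge, add one \emph{long} interval
\[
\bigl[-x(i,u)-\tfrac13,\ x(i',u')+\tfrac13\bigr]\qquad\text{of cost }\ 2x(i,u)+2x(i',u').
\]
The budget is $\Lambda V$.

\begin{lemma}\label{lem:clique}
We have $\OPT\le V$, with equality if and only if the graph has a clique of size $k$.
\end{lemma}

\begin{proof}
The points of a location are satisfied together. There are at most $k^2\nu^2$ long intervals, so a satisfied location of group $j$ uses at least $\Lambda v_j-3k^2\nu^2$ private intervals. If more than $V$ points are satisfied, then some set of at most $V+1$ satisfied locations contains at least $V+1$ points. Their private intervals cost at least $\Lambda(V+1)-3(V+1)k^2\nu^2>\Lambda V$. Hence $\OPT\le V$.

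Given a clique $u_1,\dots,u_k$, select all private intervals of the locations $\pm x(i,u_i)$ and the $k^2$ long intervals between these locations. This costs exactly $\Lambda V$ and satisfies $V$ points.

Conversely, suppose that a feasible selection satisfies $V=2kT+4^k-1$ points. By the choice of $T$, exactly $2k$ locations are satisfied. The only way to write $4^k-1$ as a sum of $2k$ powers of two is its binary expansion, so every group has exactly one satisfied location.

Let $h(t)$ be the number of selected long intervals containing the integer $t$. Their total cost is $2\sum_{t\ne0}h(t)$. Let $x_1>\dots>x_k$ be the satisfied positive locations. Then $h(x_i)\ge ik$, and $h$ is nonincreasing on the positive integers. So every term of
\[
E=\sum_{t\ge1}\bigl(h(t)-k\,|\{i:x_i\ge t\}|\bigr)
\]
is nonnegative. At $x_i$, at most $h(x_i)-ik$ private intervals are omitted, which is at most $E$ in total. The cost attributed to the positive side is therefore at least
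\[
\Bigl(2k\sum_ix_i+2E\Bigr)+\Bigl(\Lambda V^+-2k\sum_ix_i-E\Bigr)=\Lambda V^++E,
\]
where $V^+$ is the sum of the $v_j$ over the positive groups. The same bound holds on the negative side, so the budget forces $E=0$ on both sides. Thus exactly $k^2$ long intervals are selected, and each joins two satisfied locations. No two of them join the same pair, so all $k^2$ pairs of a negative and a positive satisfied location are joined. The pairs with equal indices show that both sides choose the same vertices. The other pairs show that these vertices form a clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The instance has size $2^{O(k)}\nu^{O(1)}$, even with costs in unary. By Lemma~\ref{lem:clique}, an efficient PTAS run with $\eps=1/(2V)$ satisfies $V$ points exactly when the clique exists. Since $V$ depends only on $k$, this is a fixed-parameter algorithm.
\end{proof}

\begin{remark}[two budgets]
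Theorem~\ref{thm:ptas} does not extend to two cost functions unless $\mathrm{P}=\mathrm{NP}$. Given positive integers $s_1,\dots,s_{2q}$ with sum $2s$, take one point of demand $q$ and $2q$ intervals through it, with costs $(s_i,2s-s_i)$ and budgets $(s,2qs-s)$. The point can be satisfied exactly when some $q$ of the numbers sum to $s$, which is an NP-complete form of Partition. So even deciding whether the optimum is positive is NP-hard.
\end{remark}

\section{Concluding remarks}

We have not optimized the degree of the running time, and its best possible dependence on $\eps$ is not determined here. Theorem~\ref{thm:hard} uses nonuniform costs and a strict budget; it gives no lower bound for unit costs or for the minimization problem. Our schemes treat rewards at points. It would be interesting to extend them to the interval rewards and optional points of~\cite{ampr}, which would cover dense subgraph problems with vertex costs.

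\begin{thebibliography}{99}

\bibitem{ampr} M.~Alimi, T.~M\"omke, A.~Popa and M.~Ruderer. NP-hardness and a PTAS for Maximum Interval Multicover, with applications to dense subgraphs. arXiv:2611.04889, 2026.

\bibitem{addjs} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph and J.~Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.} 9, 1993.

\bibitem{arora} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM} 45, 1998.

\bibitem{alsv} D.~Avramidis, A.~Lassota, U.~Schmidt-Kraepelin and A.~Vetta. Computing Thiele rules on interval elections and their generalizations. arXiv:2605.03067, 2026.

\bibitem{awerbuch} B.~Awerbuch. Complexity of network synchronization. \emph{J. ACM} 32, 1985.

\bibitem{ckrs} V.~T. Chakaravarthy, A.~Kumar, S.~Roy and Y.~Sabharwal. Resource allocation for covering time varying demands. In \emph{Proc. ESA}, 2011.

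\bibitem{ck} C.~Chekuri and S.~Khanna. A polynomial time approximation scheme for the multiple knapsack problem. \emph{SIAM J. Comput.} 35, 2005.

\bibitem{df} R.~G. Downey and M.~R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. \emph{Theoret. Comput. Sci.} 141, 1995.

\bibitem{hmw} W.~H\"ohn, J.~Mestre and A.~Wiese. How unsplittable-flow-covering helps scheduling with job-dependent cost functions. arXiv:1403.1376, 2014.

\bibitem{kakutani} S.~Kakutani. A generalization of Brouwer's fixed point theorem. \emph{Duke Math. J.} 8, 1941.

\bibitem{ltzc} P.~Li, X.~Tu, Z.~Zhang and Y.~Cao. Partial interval multicover: Approximation and complexity. \emph{Theoret. Comput. Sci.} 1075:115958, 2026.

\bibitem{ms} P.~Manurangsi and K.~Sornat. Polynomial-time algorithm for Thiele voting rules with voter interval preferences. arXiv:2604.05953, 2026.

\bibitem{nonner} T.~Nonner. PTAS for densest $k$-subgraph in interval graphs. \emph{Algorithmica} 74, 2016.

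\bibitem{rjz} Ran, Jin and Zhang. Paper on partial interval multicover, 2025; result quoted from~\cite{zhou}.

\bibitem{vw} A.~F. Veinott and H.~M. Wagner. Optimal capacity scheduling~I. \emph{Oper. Res.} 10, 1962.

\bibitem{xrz} Xu, Ran and Zhang. Paper introducing maximum interval multicover, 2025; result quoted from~\cite{ampr,zhou}.

\bibitem{zhou} M.~Zhou, Y.~Ran, L.~Zhao, X.~Tu and Z.~Zhang. Partial interval multicover is NP-complete even for unit intervals. arXiv:2610.41182, 2026.

\end{thebibliography}
\end{document}
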